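\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sss}{\mathfrak s}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
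\DeclareMathOperator{\cov}{cov}

\title[Sacks-indestructible mad families]{Sacks-indestructible mad families and completely separable antichains of perfect sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mad family is \emph{Sacks-indestructible} if it stays maximal after a Sacks real is added. We construct a Sacks-indestructible mad family of size $\cc$ from each of the following assumptions: $\sss\le\bb$; $\sss<\aleph_\omega$; there is no inner model with a measurable cardinal. In particular there is such a family in the Sacks model, which answers a question of Hru\v{s}\'ak. It also follows that a model with no Sacks-indestructible mad family would require large cardinals and $\cc>\aleph_\omega$. As a step in the proof, we show in $\mathsf{ZFC}$ that every dense open subset of Sacks forcing contains a completely separable maximal antichain.
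\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An infinite family of infinite subsets of $\omega$ is \emph{mad} if it is maximal among families with pairwise finite intersections. If a mad family stays maximal after some forcing that adds a real, then it stays maximal after Sacks forcing (see \cite{BY05,RS12}). Sacks-indestructibility is therefore the weakest preservation property of its kind. Hru\v{s}\'ak asked the following two questions about it (see \cite{H01} and \cite[Problems 209 and 210]{G17}).

\begin{prob}[Hru\v{s}\'ak]\label{prob:main}\hfill
\begin{enumerate}
\item Does $\mathsf{ZFC}$ prove that there is a Sacks-indestructible mad family?
\item Is there a Sacks-indestructible mad family of size $\cc$ in the Sacks model?
\end{enumerate}
\end{prob}

A counting argument shows that every mad family of size less than $\cc$ is Sacks-indestructible, so the difficulty lies with families of size $\cc$. These have been constructed from $\bb=\cc$ and from $\cov(\mathcal M)=\cc$ (see \cite{H01,BY05} and the account in \cite{RS12}). Both assumptions fail in the Sacks model. Raghavan--Stepr\=ans \cite{RS12} built a weakly tight family from $\sss\le\bb<\aleph_\omega$, and conjectured that hypotheses of this kind also suffice for Sacks-indestructible families. The first question is restated as open in \cite{BGHR}. Recently Pelayo G\'omez \cite{PG26} showed that if $\dd=\omega_1$, then some mad family of size $\omega_1$ survives every $\omega^\omega$-bounding forcing.

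Our main result uses the following statement, which is vacuously true when $\sss<\aleph_\omega$:
\begin{equation}\tag{$\star$}\label{star}
\square_\mu\text{ holds and }\cf([\mu]^\omega,\subseteq)=\mu^+\text{ whenever }\omega=\cf(\mu)<\mu<\sss.
\end{equation}

\begin{theorem}\label{thm:main}
Assume $\sss\le\bb$ or \eqref{star}. Then there is a Sacks-indestructible mad family of size $\cc$. Moreover, every ideal on $\omega$ that stays tall after Sacks forcing contains such a family.
\end{theorem}

This gives a positive answer to Problem \ref{prob:main}(2).

\begin{corollary}\label{cor:sacks}
If $\sss<\aleph_\omega$, then there is a Sacks-indestructible mad family of size $\cc$. This applies to every model of $\cc<\aleph_\omega$, and hence to the Sacks model.
\end{corollary}

If there is no inner model with a measurable cardinal, then $\square_\mu$ and $\cf([\mu]^\omega,\subseteq)=\mu^+$ hold for all singular $\mu$ of countable cofinality. This is a standard consequence of the covering lemma for the Dodd--Jensen core model \cite{DJ82}, in which $\mathsf{GCH}$ and square hold \cite{W79}. We obtain:

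\begin{corollary}\label{cor:large}
If there is no Sacks-indestructible mad family of size $\cc$, then $\sss>\max\{\bb,\aleph_\omega\}$ and there is an inner model with a measurable cardinal.
\end{corollary}

We do not settle Problem \ref{prob:main}(1) outright. Corollary \ref{cor:large} does for it what Shelah's theorem \cite{Sh11} did for the existence of completely separable mad families.

The method goes back to Balcar--Do\v{c}k\'alkov\'a--Simon \cite{BDS84}, Shelah \cite{Sh11} and Mildenberger--Raghavan--Stepr\=ans \cite{MRS14}. Each new object receives a fresh position in a splitting tree, so that it can conflict with only a few earlier objects. Our starting point is Yung's construction \cite{Y25} of completely separable mad families of block subspaces. There the method works in $\mathsf{ZFC}$, because a provable inequality between cardinal invariants shows that so few objects cannot be maximal. We apply this idea to perfect sets. The corresponding inequality is due to Spinas \cite{Sp97}: an uncountable partition of $2^\omega$ into closed sets has size at least $\dd$.

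Say that a set $T$ is \emph{$\sigma$-covered} by a family $\PP$ if $T\setminus\bigcup\PP'$ is countable for some countable $\PP'\subseteq\PP$.

\begin{theorem}\label{thm:cs}
Every dense open subset of Sacks forcing contains a family $\PP$ of pairwise disjoint perfect sets which is \emph{completely separable}: each perfect set either is $\sigma$-covered by $\PP$ or contains $\cc$ many members of $\PP$.
\end{theorem}

The closest earlier result is Repick\'y's \cite{R03}: if $\dd=\cc$, then every uncountable maximal antichain in Sacks forcing has size $\cc$. We combine Theorem \ref{thm:cs} with Simon's theorem \cite{Si93} that Sacks forcing collapses $\cc$ to $\bb$. This allows each member of our mad family to occupy a whole Cantor set of positions in a splitting tree while conflicting with fewer than $\bb$ earlier members. For comparison, the members of the family in \cite{RS12} occupy countably many positions each.

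The sections are arranged as follows.
\begin{enumerate}
\item[(\S\ref{sec:trees})] We express Sacks-indestructibility in terms of binary trees of integers, and show how to thin out such trees.
\item[(\S\ref{sec:antichains})] We prove Theorem \ref{thm:cs} and derive from it a matrix of antichains of height at most $\bb$.
\item[(\S\ref{sec:paths})] We set up the splitting tree. The hypothesis of Theorem \ref{thm:main} is used only here.
\item[(\S\ref{sec:construction})] We construct the mad family and prove Theorem \ref{thm:main}.
\item[(\S\ref{sec:conclusion})] We describe what remains open.
\end{enumerate}

\section{Trees and Sacks-indestructibility}\label{sec:trees}

\subsection{Setup and notation}
We refer to \cite{Bl10} for cardinal invariants. A \emph{perfect set} is a homeomorphic copy of $2^\omega$ in a metrisable space. Sacks forcing consists of the perfect subsets of $2^\omega$. The following standard facts are used throughout; see \cite{K95}, in particular \S29.
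\begin{itemize}
\item An uncountable analytic set contains a perfect set, and so has size $\cc$.
\item A perfect set has a perfect subset that misses any given set of size $<\cc$.
\item If $B\subseteq2^\omega\times2^\omega$ is Borel, then the set of $y$ for which $\{x:(x,y)\in B\}$ is uncountable is analytic (Mazurkiewicz--Sierpi\'nski).
\end{itemize}

\begin{definition}
A \emph{tree} is an injection $a:2^{<\omega}\to\omega$.
\begin{enumerate}
\item The \emph{branches} of $a$ are the sets $a[x]:=\{a(x\res n):n<\omega\}$, for $x\in2^\omega$.
\item A \emph{subtree} of $a$ is a tree $a\circ h$, where $h:2^{<\omega}\to2^{<\omega}$ and, for each $t$, the strings $h(t\cat0)$ and $h(t\cat1)$ are incomparable extensions of $h(t)$. We write $\hat h(x):=\bigcup_nh(x\res n)$.
\item The \emph{cone} of $a$ at $t$ is the subtree $a_t$ given by $a_t(s):=a(t\cat s)$.
\item A set $W\subseteq\omega$ \emph{catches} $a$ if the $G_\delta$ set $\{x:W\cap a[x]\text{ is infinite}\}$ is uncountable.
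\end{enumerate}
\end{definition}

A set that catches a subtree of $a$ catches $a$. If $|\F|<\cc$ and every branch of $a$ has infinite intersection with a member of $\F$, then a member of $\F$ catches $a$.

\begin{lemma}\label{lem:select}
Let $Z\subseteq2^\omega$ be an uncountable Borel set and let $F:Z\to[\omega]^\omega$ be Borel. There are a tree $b$ and a continuous injection $\iota:2^\omega\to Z$ such that $b[x]\subseteq F(\iota(x))$ for all $x$. If $a$ is a tree and $F(z)\subseteq a[z]$ for all $z\in Z$, then we may take $b$ to be a subtree $a\circ h$, with $\iota=\hat h$.
\end{lemma}

\begin{proof}
Shrinking $Z$, assume that it is perfect and that $F$ is continuous. Choose a Cantor scheme $(Z_t)_{t\in2^{<\omega}}$ of nonempty relatively clopen subsets of $Z$ with vanishing diameters, and distinct integers $b(t)$, such that $b(t)\in F(z)$ for all $z\in Z_t$. To continue from $Z_t$, take distinct $z_0,z_1\in Z_t$, choose new integers $b(t\cat i)\in F(z_i)$, and let $Z_{t\cat i}$ be a small neighbourhood of $z_i$. The scheme defines $\iota$. For the second statement, take $b(t\cat i)=a(h(t\cat i))$ for a long initial segment $h(t\cat i)$ of $z_i$, and require that all points of $Z_{t\cat i}$ extend it.
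\end{proof}

In particular, $W$ catches $a$ iff $a$ has a subtree with range contained in $W$. The next lemma is a form of the characterisation in \cite{BY05}.

\begin{lemma}\label{lem:char}
For $\F\subseteq\mathcal P(\omega)$, the following are equivalent:
\begin{enumerate}
\item Sacks forcing forces that each infinite subset of $\omega$ has infinite intersection with a member of $\F$.
\item Every tree is caught by a member of $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dot s$ name the generic real. A countable $G_\delta$ set gains no new points in an extension. So if no member of $\F$ catches $a$, then $a[\dot s]$ is forced to be almost disjoint from all of them.

Conversely, assume (2). Given a condition and a name for an infinite set, continuous reading of names gives a stronger condition $Z$ and a continuous $F:Z\to[\omega]^\omega$ such that $Z$ forces the set to be $F(\dot s)$. Take $b$ from Lemma \ref{lem:select}, and $W\in\F$ catching $b$. Then $W\cap F(z)$ is infinite for all $z$ in some perfect $Z'\subseteq Z$. By absoluteness, $Z'$ forces that $W\cap F(\dot s)$ is infinite.
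\end{proof}

\subsection{Thinning out trees}

\begin{lemma}\label{lem:fusion}
Let $a$ be a tree. For each $n$, let $\OO_n$ be a set of trees such that every subtree of $a$ has a subtree in $\OO_n$. Then $a$ has a subtree $c$ such that each cone $c_t$ is a subtree of a member of $\OO_{|t|}$.
\end{lemma}

\begin{proof}
Choose subtrees $b^t\in\OO_{|t|}$ of $a$ such that $b^{t\cat i}$ is a subtree of the cone $(b^t)_{\langle i\rangle}$, and let $c(t):=b^t(\emptyset)$.
\end{proof}

A family of sets is \emph{$\sigma$-directed} if any countably many of its members are almost contained in a single member.

\begin{lemma}\label{lem:avoid}
Let $\W\subseteq\mathcal P(\omega)$ be the union of a family of size $<\bb$ and countably many $\sigma$-directed families. If no member of $\W$ catches $a$, then $a$ has a subtree whose range is almost disjoint from every member of $\W$.
\end{lemma}

\begin{proof}
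Suppose first that $|\W|<\bb$. Choose distinct points $x_n$, dense in $2^\omega$, such that $a[x_n]\cap W$ is finite for all $W\in\W$. Let $g_W(n)$ be such that $a(x_n\res l)\notin W$ for $l\ge g_W(n)$, and let $g$ eventually dominate every $g_W$. Define a subtree $a\circ h$ with $h(t)=x_{n(t)}\res l(t)$, where the integers $n(t)$ are distinct and $l(t)\ge g(n(t))$. This subtree works.

Suppose next that $\W$ is $\sigma$-directed. Then some cone of $a$ works. Otherwise, choose $W_t\in\W$ with $W_t\cap\ran(a_t)$ infinite for each $t$, and let $W\in\W$ almost contain every $W_t$. Then $a^{-1}[W]$ is dense in $2^{<\omega}$, so $W\cap a[x]$ is infinite for comeagrely many $x$. Thus $W$ catches $a$, a contradiction.

The second argument applies to every subtree of $a$, so Lemma \ref{lem:fusion} handles countably many $\sigma$-directed families at once. We then apply the first argument to the resulting subtree.
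\end{proof}

The following lemma will control the size of our family.

\begin{lemma}\label{lem:thin}
There is a family $\Theta\subseteq[\omega]^\omega$, closed under infinite subsets, such that:
\begin{enumerate}
\item Every tree has a subtree with range in $\Theta$.
\item Given fewer than $\cc$ members of $\Theta$, some infinite set is almost disjoint from all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\psi:\omega\to2^\omega\times2^\omega$ with dense range. For infinite $A$, let $L(A)$ be the set of limits of $\psi$ along infinite subsets of $A$. Put $A\in\Theta$ if $L(A)$ either lies in one vertical line or meets each vertical line at most once.

Given fewer than $\cc$ members $A$ of $\Theta$, some vertical line meets each $L(A)$ at most once. So some point lies in no $L(A)$. An infinite set along which $\psi$ converges to this point witnesses (2).

For (1), Lemma \ref{lem:fusion} gives a subtree $c$ such that the first $|t|$ digits of both coordinates of $\psi$ are constant on $\ran(c_t)$, for each $t$. Then $\Psi(x):=\lim_n\psi(c(x\res n))$ is continuous, and $L(\ran(c\circ h))\subseteq\Psi[\ran\hat h]$ for every subtree $c\circ h$. The first coordinate of $\Psi$ is constant or injective on some perfect set. Choose $h$ with $\ran\hat h$ inside that set.
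\end{proof}

We fix an unbounded, $<^*$-increasing sequence $(f_k)_{k<\bb}$ of increasing functions in $\omega^\omega$.

\begin{lemma}\label{lem:scale}
If $Y\subseteq\omega$ is infinite and $d:Y\to\omega$ tends to infinity, then there is $k<\bb$ such that $m<f_k(d(m))$ for infinitely many $m\in Y$.
\end{lemma}

\begin{proof}
The function $H(l):=\min\{m\in Y:d(m)\ge l\}$ tends to infinity. Choose $k$ with $H(l)<f_k(l)$ for infinitely many $l$. For each such $l$, the integer $m=H(l)$ is as required.
\end{proof}

\section{Antichains of perfect sets}\label{sec:antichains}

\subsection{Proof of Theorem \ref{thm:cs}}
We need the following variant of the argument behind Spinas's inequality.

\begin{lemma}\label{lem:closed}
Let $Z$ be a Polish space and let $\pi:Z\to2^\omega$ be continuous. Let $D\subseteq Z$ be a nonempty countable set without isolated points on which $\pi$ is injective. Let $\F$ be a family of fewer than $\dd$ closed sets, each having finite intersection with $D$. Then there is a perfect set $C\subseteq\overline D\setminus\bigcup\F$ on which $\pi$ is injective.
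\end{lemma}

\begin{proof}
Fix a complete metric on $Z$ and an enumeration of $D$. For $\sigma\in\omega^{<\omega}$ we define a finite family $\U_\sigma$ of disjoint open sets meeting $D$, starting with $\U_\emptyset=\{Z\}$. Given $\U_\sigma$, let $D_\sigma\subseteq D$ consist of two points from each member of $\U_\sigma$, none of them among the first $|\sigma|$ points of $D$. Let $\U_{\sigma\cat l}$ consist of one ball of radius at most $2^{-l-|\sigma|}$ around each point of $D_\sigma$. We take these balls so small that their closures lie in the corresponding members of $\U_\sigma$ and have pairwise disjoint images under $\pi$. For $z\in\omega^\omega$, the set $C_z:=\bigcap_n\bigcup\U_{z\res n}$ is then a perfect subset of $\overline D$ on which $\pi$ is injective.

Let $F\in\F$. There is $n$ such that $D_\sigma\cap F=\emptyset$ whenever $|\sigma|\ge n$. For such $\sigma$, the set $\bigcup\U_{\sigma\cat l}$ meets $F$ for only finitely many $l$. Hence $\{z:C_z\cap F\ne\emptyset\}$ is contained in a $\sigma$-compact set. Fewer than $\dd$ such sets do not cover $\omega^\omega$, so some $C_z$ works.
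\end{proof}

For distinct $x,y\in2^\omega$, let $\Delta(x,y)$ be the first place where they differ. Fix interval partitions $\{I^i_n:n<\omega\}$, for $i<\dd$, such that for every interval partition $J$ there is $i$ for which almost every $I^i_n$ contains an interval of $J$ (see \cite{Bl10}). Code finite binary strings by integers, and let $Q_g$ be the set of codes of initial segments of $g\in2^\omega$. We say that $K\subseteq2^\omega$ has \emph{type $(i,g)$} if
\[
\Delta(x,y)\in\bigcup_{n\in Q_g}I^i_n\quad\text{for all distinct }x,y\in K.
\]
Types pass to subsets and closures. If $g\ne g'$, then $Q_g\cap Q_{g'}$ is finite, so no infinite set has both type $(i,g)$ and type $(i,g')$.

For perfect $T\subseteq 2^\omega$, let $Z_i(T)$ be the set of pairs $(K,g)$ such that $K\subseteq T$ is perfect of type $(i,g)$. With the Vietoris topology on compact sets, being perfect is a $G_\delta$ condition and having type $(i,g)$ is a closed condition on $(K,g)$. So $Z_i(T)$ is Polish, and its projection $\tau_i(T)$ to the second coordinate is analytic.

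\begin{lemma}\label{lem:types}
For every perfect $T\subseteq2^\omega$ there is $i<\dd$ with the following property. For every $g\in2^\omega$ and every disjoint family $\mathcal N$ of nowhere dense subsets of $T$, there is a nonempty countable $D\subseteq T$ of type $(i,g)$, without isolated points, that meets each member of $\mathcal N$ at most once. In particular, $\tau_i(T)=2^\omega$.
\end{lemma}

\begin{proof}
By compactness there is an interval partition such that, for each of its intervals and each $x\in T$, some $y\in T$ has $\Delta(x,y)$ in that interval. Choose $i$ such that almost every $I^i_n$ has the same property.

We add points to $D$ one at a time. Suppose that $D_0\subseteq T$ is finite of type $(i,g)$ and $x\in D_0$. Take a large $n\in Q_g$, so that $I^i_n$ lies above all values of $\Delta$ on $D_0$. The set $\{y\in T:\Delta(x,y)\in I^i_n\}$ is nonempty and open in $T$. Choose a point $y$ in it outside the finitely many members of $\mathcal N$ that meet $D_0$. Since $\Delta(x',y)=\Delta(x',x)$ for $x'\in D_0\setminus\{x\}$, the set $D_0\cup\{y\}$ has type $(i,g)$. Repeat this so that each point plays the role of $x$ infinitely often.
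\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cs}]
Let $\OO$ be dense and open. List the perfect subsets of $2^\omega$ as $(T_\alpha)_{\alpha<\cc}$, each appearing $\cc$ times. At stage $\alpha$ we do nothing if $T_\alpha$ is $\sigma$-covered by the earlier sets $p_\beta$. Otherwise we choose $p_\alpha\in\OO$, $i_\alpha<\dd$ and $g_\alpha\in2^\omega$ such that:
\begin{enumerate}
\item $p_\alpha\subseteq T_\alpha$, and $p_\alpha$ is disjoint from the earlier sets $p_\beta$.
\item $p_\alpha$ has type $(i_\alpha,g_\alpha)$, and $g_\alpha$ differs from the earlier points $g_\beta$.
\item $\tau_i(p_\alpha)$ is countable for all $i\le i_\alpha$.
\end{enumerate}
Suppose that $T:=T_\alpha$ is not $\sigma$-covered by the earlier sets.

\begin{claim}
Some perfect subset of $T$ has countable intersection with every earlier $p_\beta$.
\end{claim}

\begin{proof}
Suppose not. Call $g$ \emph{fresh for $i$} if $g\notin\tau_i(p_\beta)$ for all $\beta<\alpha$ with $i_\beta\ge i$. By (3), fewer than $\cc$ points fail to be fresh for $i$. Let
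\[
\Gamma_i:=\{\beta<\alpha:i_\beta=i\text{ and }T\cap p_\beta\text{ is uncountable}\},\qquad\Gamma_{<i}:=\bigcup_{i'<i}\Gamma_{i'}.
\]
A perfect set of type $(i,g)$, with $g$ fresh for $i$, has countable intersection with $p_\beta$ whenever $i_\beta\ge i$. So we reach a contradiction once we find, for some $i$:
\begin{equation}\label{eq:goal}
(K,g)\in Z_i(T)\text{ with $g$ fresh for $i$ and }K\cap p_\beta=\emptyset\text{ for all }\beta\in\Gamma_{<i}.
\end{equation}

Suppose first that some $\Gamma_i$ is uncountable, and take the least such $i$. Then $|\Gamma_{<i}|<\dd$. For $\beta\in\Gamma_i$ choose a perfect $K_\beta\subseteq T\cap p_\beta$. The uncountable set $\{(K_\beta,g_\beta):\beta\in\Gamma_i\}\subseteq Z_i(T)$ contains a nonempty countable set $D$ without isolated points, and the second coordinate is injective on $D$. For $\beta\in\Gamma_{<i}$, the closed set $\{(K,g):K\cap p_\beta\ne\emptyset\}$ misses $D$. Lemma \ref{lem:closed} gives $\cc$ many pairs outside all these closed sets, with distinct second coordinates. One of them satisfies \eqref{eq:goal}.

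Now suppose that every $\Gamma_i$ is countable, so that $|\Gamma_{<i}|<\dd$ for all $i<\dd$. Remove from $T$ all relatively open sets that are $\sigma$-covered by the earlier sets, and call the remainder $T^*$. The removed part is $\sigma$-covered. So $T^*$ is nonempty and has no nonempty $\sigma$-covered relatively open subset. Thus $T^*$ is perfect, and each $p_\beta\cap T^*$ is nowhere dense in $T^*$. Take $i$ from Lemma \ref{lem:types} for $T^*$, and $g$ fresh for $i$. We obtain a countable $D\subseteq T^*$ of type $(i,g)$, without isolated points, that meets each $p_\beta$ at most once. By Lemma \ref{lem:closed}, some perfect $K\subseteq\overline D$ misses $p_\beta$ for all $\beta\in\Gamma_{<i}$. Again \eqref{eq:goal} holds.
\end{proof}

Removing fewer than $\cc$ points from the set given by the claim, we find $K\in\OO$ inside $T$ and disjoint from all earlier $p_\beta$. Let $i_\alpha$ be least such that $\tau_{i_\alpha}(K)$ is uncountable; it exists by Lemma \ref{lem:types}. This analytic set has size $\cc$, so it contains a new point $g_\alpha$. Let $p_\alpha\subseteq K$ be perfect of type $(i_\alpha,g_\alpha)$. Since $\tau_{i_\alpha}(p_\alpha)=\{g_\alpha\}$, conditions (1)--(3) hold.

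Let $\PP$ consist of all the sets $p_\alpha$. A perfect set that is not $\sigma$-covered by $\PP$ receives a new member of $\PP$ each time it is listed.
\end{proof}

\subsection{Matrices}
In this subsection we assume $\bb<\cc$.

\begin{definition}
A \emph{matrix of height $\theta$} on a perfect set $P$ is a sequence $(\PP_j)_{j<\theta}$ of families of pairwise disjoint Borel subsets of $P$ with the following property. For every perfect $T\subseteq P$, each of the sets
\[
G_j(T):=\{p\in\PP_j:p\cap T\text{ is uncountable}\}
\]
is countable or has size $\cc$, and at least one of them has size $\cc$. We write $\nu$ for the least height of a matrix. It is a cardinal and does not depend on $P$.
\end{definition}

\begin{lemma}\label{lem:nu}
There is a matrix of height $\bb$. Hence $\nu\le\bb$.
\end{lemma}

\begin{proof}
By \cite{Si93}, there is a Sacks name $\dot\varphi$ for a map from the ground model $\bb$ onto the ground model $\cc$. For $j<\bb$, let $\PP_j$ be given by Theorem \ref{thm:cs} for the set of conditions that decide $\dot\varphi(j)$. If $T$ is $\sigma$-covered by $\PP_j$, then $G_j(T)$ is countable and $T$ forces $\dot\varphi(j)$ into a countable ground model set. Otherwise $|G_j(T)|=\cc$. The first alternative cannot hold for all $j$, since $\dot\varphi$ is forced to be onto and $\bb<\cc$.
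\end{proof}

\begin{lemma}\label{lem:omit}
Given fewer than $\nu$ partial functions with Borel graphs from a perfect set $T$ to $2^\omega$, there are $y\in2^\omega$ and a perfect subset of $T$ on which none of them takes the value $y$.
\end{lemma}

\begin{proof}
Consider the family of fibres of each function. By the Mazurkiewicz--Sierpi\'nski theorem, a perfect set has uncountable intersection with either countably many or $\cc$ many fibres of a given function. These families are too few to form a matrix on $T$. So some perfect $T'\subseteq T$ has uncountable intersection with only countably many fibres of each function. Choose $y$ such that all the fibres over $y$ have countable intersection with $T'$, and remove these fewer than $\cc$ points.
\end{proof}

\section{The splitting tree}\label{sec:paths}

\subsection{Covering sequences}
We use \eqref{star} through the following notion, which is a relative of Jensen matrices (see \cite{FM97}).

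\begin{definition}
A \emph{covering sequence} on a set of ordinals $I$ is a sequence $(u_\gamma)_{\gamma\in I}$ of countable sets with $\gamma\in u_\gamma\subseteq I\cap(\gamma+1)$. A set $N\subseteq I$ is \emph{self-covering} if each countable subset of $N$ is contained in $u_\gamma$ for some $\gamma\in N$. The sequence is \emph{good} if $I$ is self-covering and each initial segment of $I$ is a union of countably many self-covering sets.
\end{definition}

\begin{lemma}\label{lem:good}
Assume \eqref{star}. Every cardinal $\lambda\le\sss$ of uncountable cofinality carries a good covering sequence. In particular, $\cf([\lambda]^\omega,\subseteq)=\lambda$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. For $\lambda=\omega_1$, take $u_\gamma=\gamma+1$.

For larger $\lambda$ we use the following operation. Suppose that an interval $I$ carries a good sequence, and that $N\subseteq\min I$ has size at most $|I|$. If $N\ne\emptyset$, fix a surjection $\rho:I\to N$ and replace each $u_\gamma$ by $u_\gamma\cup\rho[u_\gamma]$. Self-covering sets remain self-covering, and each countable subset of $N\cup I$ is now contained in $u_\gamma$ for some $\gamma\in I$. We say that $I$ \emph{absorbs} $N$.

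Suppose that $\lambda>\omega_1$ is not the successor of a cardinal of countable cofinality. Cut $\lambda$ into consecutive intervals $I$, where $\otp(I)$ is a cardinal below $\lambda$ of uncountable cofinality and is at least $|\min I|$. Give each $I$ a good sequence, and let it absorb the set of all ordinals below it. The right endpoint of each interval is then a self-covering ordinal. A limit of such endpoints is self-covering if its cofinality is uncountable, and is a countable union of self-covering sets otherwise. It follows that the whole sequence is good.

Finally, let $\lambda=\mu^+$ with $\omega=\cf(\mu)<\mu$. Fix uncountable regular cardinals $\mu_n$ increasing to $\mu$. By $\square_\mu$ there are clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\lambda$, such that $\otp(C_\alpha)<\mu$, and $C_{\alpha'}=C_\alpha\cap\alpha'$ whenever $\alpha'$ is a limit point of $C_\alpha$. Let $N_{0,n}:=\emptyset$ and $N_{\alpha+1,n}:=N_{\alpha,n}\cup\{\alpha\}$. For limit $\alpha$, let
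\[
N_{\alpha,n}:=\bigcup_{\beta\in C_\alpha}(N_{\beta,n}\cup\{\beta\})\quad\text{if }\otp(C_\alpha)\le\mu_n,
\]
and $N_{\alpha,n}:=\emptyset$ otherwise. By induction, $|N_{\alpha,n}|\le\mu_n$, and each $\beta<\alpha$ lies in $N_{\alpha,n}$ for all large $n$.

Cut $\lambda$ into intervals $I_{\alpha,n}$ of order type $\mu_n$, arranged lexicographically in $(\alpha,n)\in\lambda\times\omega$. Give $I_{\alpha,n}$ a good sequence, and let it absorb
\[
M_{\alpha,n}:=\bigcup\{I_{\beta,m}:\beta\in N_{\alpha,n},\ m\le n\}.
\]
We show by induction on $\alpha$ that the ordinal $\min I_{\alpha,0}$ is a countable union of self-covering sets. This is immediate unless $\cf(\alpha)>\omega$. In that case $\min I_{\alpha,0}$ is the union of those $M_{\alpha,n}$ for which $\otp(C_\alpha)\le\mu_n$. A countable subset of such an $M_{\alpha,n}$ lies in $M_{\alpha',n}$ for some limit point $\alpha'<\alpha$ of $C_\alpha$. It is therefore contained in $u_\gamma$ for some $\gamma\in I_{\alpha',n}\subseteq M_{\alpha,n}$. So $M_{\alpha,n}$ is self-covering.

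This takes care of all proper initial segments of $\lambda$. By \eqref{star}, $[\lambda]^\omega$ has a cofinal subfamily of size $\lambda$. Assign to its members distinct ordinals $\gamma$ above their suprema, and add each member to the corresponding $u_\gamma$. Then $\lambda$ is self-covering too.
\end{proof}

\subsection{Paths}\label{subsec:paths}
For the rest of this section, assume $\bb<\cc$ and the hypothesis of Theorem \ref{thm:main}. Let $\kappa:=\max\{\bb,\sss\}$, which has uncountable cofinality. Cut $\kappa$ into \emph{blocks} $B_\gamma:=[\bb\cdot\gamma,\bb\cdot(\gamma+1))$. If $\sss\le\bb$, there is only one block. If $\bb<\sss$, there are $\sss$ many, and we fix a good covering sequence $(u_\gamma)_{\gamma<\sss}$. In this case we also fix, for each $\gamma$, a cofinal family $\mathcal K_\gamma$ of size $\bb$ in $[\bigcup_{\beta\in u_\gamma}B_\beta]^\omega$. Both choices are possible by Lemma \ref{lem:good}. Each member of $\mathcal K_\gamma$ is given a fixed enumeration $(\zeta_n)_{n<\omega}$.

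Let $\mathcal S$ be a splitting family of size $\sss$ if $\sss<\cc$, and let $\mathcal S:=\mathcal P(\omega)$ otherwise. For every tree there is $S\in\mathcal S$ such that both $S$ and $\omega\setminus S$ catch it. This is clear if $\sss=\cc$. If $\sss<\cc$, then a single member of $\mathcal S$ splits uncountably many branches.

We give each $\xi<\kappa$ one \emph{instruction}, in such a way that:
\begin{enumerate}[label=(I\arabic*)]
\item Each set $S\in\mathcal S$ is the instruction at some $\xi$.
\item If $\bb<\sss$, then for all $\gamma$, all $(\zeta_n)_n\in\mathcal K_\gamma$ and all $k<\bb$, the pair $((\zeta_n)_n,k)$ is the instruction at some $\xi\in B_\gamma$ above every $\zeta_n$.
\item For all $\gamma$, all $\delta\in B_\gamma$ and all $j<\bb$, the pair $(\delta,j)$ is the instruction at some $\xi\in B_\gamma$ with $\xi>\delta+j$.
\end{enumerate}
This is possible because $\bb$ is regular and each block has to hold only $\bb$ many instructions. Each pair is used once, and unused places receive the set $\emptyset$ as their instruction.

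Suppose that we are given a set $A(r,j)\subseteq\omega$ for each $j<\bb$ and each sequence $r$ of subsets of $\omega$ of length $<\kappa$. These sets will be chosen in \S\ref{sec:construction}. The results of this section hold for any choice.

\begin{definition}\label{def:path}
For a sequence $w$ of subsets of $\omega$ of length $\xi<\kappa$, let
\[
E(w):=\begin{cases}
S&\text{if the instruction at $\xi$ is a set }S,\\
\bigcup_n\big(w(\zeta_n)\setminus f_k(n)\big)&\text{if it is }((\zeta_n)_n,k),\\
A(w\res\delta,j)&\text{if it is }(\delta,j).
\end{cases}
\]
A \emph{path} is a sequence $w$ such that, for each $\xi<\lh(w)$, the entry $w(\xi)$ is $E(w\res\xi)$ or its complement. An infinite set $X$ \emph{converges} to $w$ if $X\cap w(\xi)$ is finite for all $\xi<\lh(w)$.
\end{definition}

A path thus records the sides that are discarded. Two distinct paths of the same length have complementary entries at their first difference, so sets converging to them are almost disjoint.

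The instructions (I2) use an unbounded family in the manner of \cite{BDS84,Sh11}. Their purpose is the following lemma.

\begin{lemma}\label{lem:converge}
Let $w$ be a path of length $<\kappa$, none of whose entries catches the tree $a$. Then $a$ has a subtree whose range converges to $w$.
\end{lemma}

\begin{proof}
Let $\lh(w)\in B_\gamma$. Fewer than $\bb$ entries of $w$ have their index in $B_\gamma$. If $\gamma=0$, then Lemma \ref{lem:avoid} applies at once. Otherwise $\gamma$ is a countable union of self-covering sets $N$. By Lemma \ref{lem:avoid}, it suffices to show for each such $N$ that $\{w(\xi):\xi\in\bigcup_{\beta\in N}B_\beta\}$ is $\sigma$-directed.

Any countably many of these indices occur in a single sequence $(\zeta_n)_n\in\mathcal K_\beta$ with $\beta\in N$. Since $\lh(w)<\cc$, some branch $X$ of $a$ converges to $w$. The function
\[
d(m):=\min(\{n:m\in w(\zeta_n)\}\cup\{m\})
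\]
tends to infinity on $X$. Take $k$ from Lemma \ref{lem:scale}, and let $\xi\in B_\beta$ have the instruction $((\zeta_n)_n,k)$. If $m<f_k(d(m))$, then $m\notin E(w\res\xi)$. Hence $X\setminus E(w\res\xi)$ is infinite. Since $X$ converges to $w$, we must have $w(\xi)=E(w\res\xi)$, and this set almost contains every $w(\zeta_n)$.
\end{proof}

\subsection{Placed trees}
Let $\delta<\kappa$ have cofinality $\omega$. We give the set of paths of length $\delta$ the metrisable topology in which a basic open set consists of the extensions of a shorter path.

\begin{definition}
A tree $a$ is \emph{placed at $\delta$} if:
\begin{enumerate}
\item For every $\delta'<\delta$ there is $l$ such that, for each $t\in2^l$, the set $\ran(a_t)$ converges to a path of length $\delta'$.
\item Distinct branches of $a$ converge to distinct paths of length $\delta$.
\end{enumerate}
By (1), each branch does converge to a path of length $\delta$. We write $P(a)$ for the set of these paths.
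\end{definition}

The map sending $x$ to the path of $a[x]$ is a homeomorphism from $2^\omega$ onto $P(a)$. For each $\delta'<\delta$, the members of $P(a)$ have only finitely many initial segments of length $\delta'$. Every subtree $b$ of $a$ is placed at $\delta$, with $P(b)\subseteq P(a)$. By Lemma \ref{lem:select}, every perfect subset of $P(a)$ contains $P(b)$ for some subtree $b$.

\begin{lemma}\label{lem:separate}
Let $a$ be placed at $\delta$.
\begin{enumerate}
\item If $X$ converges to a path $w$ of length $\le\delta$, and no member of $P(a)$ equals or extends $w$, then $X\cap\ran(a)$ is finite.
\item If $b$ is placed at $\delta$ and $P(a)\cap P(b)=\emptyset$, then $\ran(a)\cap\ran(b)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta'<\delta$, the set $\ran(a)$ is almost covered by finitely many sets, each converging to $r\res\delta'$ for some $r\in P(a)$. This gives (1) when $\lh(w)<\delta$. The remaining assertions follow in the same way, because two disjoint compact sets of paths have disjoint sets of restrictions to some $\delta'<\delta$.
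\end{proof}

\begin{lemma}\label{lem:place}
Every tree has a subtree that is placed at some $\delta<\kappa$.
\end{lemma}

\begin{proof}
For a tree $b$, build a path $w(b)$ as follows. As long as exactly one of $E(w)$ and $\omega\setminus E(w)$ catches $b$, append the other one to the current path $w$; take unions at limits. By (I1), this stops at a length below $\kappa$, where both sides catch $b$. If $\ran(b)$ converges to a path, then $w(b)$ extends that path.

Given $a$, we define subtrees $b^t$ for $t\in2^{<\omega}$, starting with $b^\emptyset:=a$. Write $w^t:=w(b^t)$ and $E:=E(w^t)$. Since $\omega\setminus E$ and $E$ both catch $b^t$, they catch cones of $b^t$ at two incomparable strings. These cones have subtrees with ranges in $\omega\setminus E$ and in $E$ respectively. By Lemma \ref{lem:converge}, they have further subtrees $b^{t\cat0}$ and $b^{t\cat1}$ whose ranges converge to $w^t\cat E$ and to $w^t\cat(\omega\setminus E)$ respectively.

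Then $c(t):=b^t(\emptyset)$ defines a subtree of $a$ with $\ran(c_t)\subseteq\ran(b^t)$. Let $\varepsilon_{t\cat i}:=\lh(w^t)+1$. These ordinals increase strictly along branches, and for $t\neq\emptyset$ the set $\ran(c_t)$ converges to a path of length $\varepsilon_t$. Choose $t_0\ne\emptyset$ for which $\delta:=\sup\{\varepsilon_t:t\supseteq t_0\}$ is least. Then $\delta<\kappa$ has cofinality $\omega$, and every extension of $t_0$ gives the same supremum. Let $\delta_n$ increase to $\delta$, and choose a subtree $c\circ h$ with $h(\emptyset)\supseteq t_0$ and $\varepsilon_{h(t)}\ge\delta_{|t|}$ for all $t$. This subtree satisfies (1). It satisfies (2) because two branches of $c$ that separate at $t\supseteq t_0$ converge to paths that differ at $\lh(w^t)<\delta$.
\end{proof}

\section{Construction of the mad family}\label{sec:construction}

Let $\mathcal I$ be an ideal that stays tall after Sacks forcing; for the first assertion of Theorem \ref{thm:main}, take $\mathcal I=\mathcal P(\omega)$. Let $\D:=\mathcal I\cap\Theta$. By Lemmas \ref{lem:char} and \ref{lem:thin}, every tree has a subtree with range in $\D$. We shall find an almost disjoint family $\A\subseteq\D$ such that every tree is caught by a member of $\A$. Until the final proof we assume $\bb<\cc$ and use the notation of \S\ref{sec:paths}.

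\subsection{The recursion}
We proceed by recursion on the ordinals $\delta<\kappa$ of cofinality $\omega$. Let $\A_{<\delta}$ denote the family of sets put into $\A$ before stage $\delta$. At stage $\delta$, some pairs $(r,j)$, where $r$ is a path of length $\delta$ and $j<\bb$, become \emph{occupied}. An occupied pair receives a set $A(r,j)\in\A$, an infinite set $X(r,j)\subseteq A(r,j)$, and a path $v(r,j)$ extending $r$. A value $A(r,j)$ that has not been assigned is read as $\emptyset$, so Definition \ref{def:path} makes sense at every moment. The paths of length $\le\delta$ depend only on the stages before $\delta$.

\begin{definition}
A path of length $\delta$ is \emph{reserved} if it is an initial segment, proper or not, of $v(r,j)$ for some occupied pair with $\lh(r)<\delta$. A tree $a$ is \emph{$\delta$-admissible} if:
\begin{enumerate}
\item $a$ is placed at $\delta$, and $P(a)$ contains no reserved path.
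\item $\ran(a)$ belongs to $\D$ and is almost disjoint from every member of $\A_{<\delta}$.
\end{enumerate}
\end{definition}

Subtrees of $\delta$-admissible trees are $\delta$-admissible.

Stage $\delta$ begins with the choice of pairwise disjoint perfect sets of paths, called \emph{charts}. Go through the $\delta$-admissible trees $a$ in order type at most $\cc$. If $P(a)$ has countable intersection with every chart chosen so far, choose as a new chart a perfect subset of $P(a)$ that misses all of them. In the end no chart contains a reserved path, and every $\delta$-admissible tree has a subtree $b$ with $P(b)$ inside a chart.

Let $P$ be a chart and $r\in P$. The places at which $r$ first differs from some other member of $P$ form a set of order type $\omega$. List them as $\xi_0(r)<\xi_1(r)<\cdots$, and let
\[
d_r(m):=\min(\{n:m\in r(\xi_n(r))\}\cup\{m\}).
\]
The function $d_r$ tends to infinity on every set that converges to $r$.

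The rest of stage $\delta$ is carried out in each chart separately.

\begin{proposition}\label{prop:chart}
Let $P$ be a chart of stage $\delta$. We can choose $\delta$-admissible trees $a_\alpha$ with $P(a_\alpha)\subseteq P$, and levels $j_\alpha<\bb$, with the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item The sets $\ran(a_\alpha)$ are pairwise almost disjoint. Every $\delta$-admissible tree $b$ with $P(b)\subseteq P$ is caught by one of them.
\item For $r\in P$ and $j<\bb$ there is at most one $\alpha$ with $r\in P(a_\alpha)$ and $j_\alpha=j$.
\end{enumerate}
When such an $\alpha$ exists, we declare $(r,j)$ occupied, put $A(r,j):=\ran(a_\alpha)$, and let $X(r,j)$ be the branch of $a_\alpha$ that converges to $r$. For the occupied pairs:
\begin{enumerate}[label=\textup{(C\arabic*)},start=3]
\item $X(r,j)$ converges to a path $v(r,j)\supseteq r$ of length at most $\delta+j$. For fixed $r$, the map $j\mapsto v(r,j)$ is injective.
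\item $m\ge f_j(d_r(m))$ for all $m\in A(r,j)\setminus X(r,j)$.
\end{enumerate}
\end{proposition}

A single path $r$ may be occupied at $\bb$ many levels. Properties (C3) and (C4) will let a later tree avoid all but fewer than $\bb$ of the sets $A(r,j)$.

\begin{proof}
Fix a matrix $(\PP_j)_{j<\nu}$ on $P$, and recall that $\nu\le\bb$. List the $\delta$-admissible trees $b$ with $P(b)\subseteq P$ as $b_\alpha$, in order type at most $\cc$. If $b_\alpha$ is caught by an earlier $\ran(a_\beta)$, we skip the index $\alpha$. Otherwise we obtain $a_\alpha$ from $b:=b_\alpha$ by passing to subtrees in four steps.

\medskip\noindent\underline{Step 1: Choosing the level.}
Let $T_\alpha:=P(b_\alpha)$, and let $j_\alpha$ be least such that $|G_{j_\alpha}(T_\alpha)|=\cc$. For $\beta<\alpha$ with $j_\beta>j_\alpha$, the set $G_{j_\alpha}(T_\beta)$ is countable. So we may choose $p_\alpha\in G_{j_\alpha}(T_\alpha)$ outside all these sets and different from all earlier $p_\beta$. We shall ensure that $P(a_\alpha)\subseteq T_\alpha\cap p_\alpha$. Let
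\[
\Gamma_\alpha:=\{\beta<\alpha:j_\beta<j_\alpha\text{ and }p_\beta\in G_{j_\beta}(T_\alpha)\}.
\]
This set has only countably many members of each level, so $|\Gamma_\alpha|<\bb$.

If $\beta<\alpha$ and $\beta\notin\Gamma_\alpha$, then $P(a_\beta)\cap T_\alpha\cap p_\alpha$ is countable. Indeed, $p_\beta\cap T_\alpha$ is countable if $j_\beta<j_\alpha$; the sets $p_\beta$ and $p_\alpha$ are disjoint if $j_\beta=j_\alpha$; and $T_\beta\cap p_\alpha$ is countable if $j_\beta>j_\alpha$. We may therefore replace $b$ by a subtree such that $q:=P(b)$ satisfies
\begin{equation}\label{eq:disjoint}
q\subseteq T_\alpha\cap p_\alpha\quad\text{and}\quad q\cap P(a_\beta)=\emptyset\text{ for all earlier }\beta\notin\Gamma_\alpha.
\end{equation}
Since this is done at every index, a fixed path $r$ becomes occupied at strictly increasing levels as the recursion proceeds. This gives (C2). It also shows that, once $(r,j)$ is occupied, the values $A(r,j')$ for $j'\le j$ never change.

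\medskip\noindent\underline{Step 2: Almost disjointness.}
By Lemma \ref{lem:avoid}, we may shrink $b$, and with it $q$, so that $\ran(b)$ is almost disjoint from $\ran(a_\beta)$ for all $\beta\in\Gamma_\alpha$. For the other earlier $\beta$, this follows from \eqref{eq:disjoint} and Lemma \ref{lem:separate}.

\medskip\noindent\underline{Step 3: Property (C3).}
Let $\varepsilon:=\delta+j_\alpha$. For $r\in q$ and $X\in[\omega]^\omega$, define a path $w_{r,X}$ of length $\varepsilon$ extending $r$ as follows. For $\delta\le\xi<\varepsilon$ and $E=E(w_{r,X}\res\xi)$, the entry at $\xi$ is $E$ if $X\cap E$ is finite, and is $\omega\setminus E$ otherwise.

\begin{claim}\label{claim:borel}
For each $\xi<\varepsilon$, the map $(r,X)\mapsto w_{r,X}(\xi)$ is Borel.
\end{claim}

\begin{proof}
We use induction on $\xi$. For $\xi<\delta$ the map is locally constant. The induction step is clear if the instruction is a set or is of the form $((\zeta_n)_n,k)$. Suppose that it is $(\delta',j)$. If $\delta'<\delta$, then $A(r\res\delta',j)$ is locally constant in $r$. If $\delta'>\delta$, then the value is $\emptyset$. If $\delta'=\delta$, then $j<j_\alpha$. In this case $r\mapsto A(r,j)$ is Borel on $q$, because $q$ meets only countably many of the compact sets $P(a_\beta)$ of level $j$.
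\end{proof}

For $X$ converging to $r$, let $\xi(r,X)$ be the least $\xi<\varepsilon$ such that $X\cap w_{r,X}(\xi)$ is infinite, or $\varepsilon$ if there is none. Put $v_{r,X}:=w_{r,X}\res\xi(r,X)$. This is the longest path of length $\le\varepsilon$ to which $X$ converges. If $\xi(r,X)<\varepsilon$, then the entry of $w_{r,X}$ at $\xi(r,X)$ splits $X$.

For $r\in q$ and $t\in2^{<\omega}$ we define an infinite set $X_t(r)$, and we write $\eta_t(r):=\xi(r,X_t(r))$. Let $X_\emptyset(r)$ be the branch of $b$ that converges to $r$. If $\eta_t(r)=\varepsilon$, let $X_{t\cat0}(r)=X_{t\cat1}(r):=X_t(r)$. Otherwise let
\[
H^0_t(r):=w_{r,X_t(r)}(\eta_t(r)),\qquad H^1_t(r):=\omega\setminus H^0_t(r),\qquad X_{t\cat i}(r):=X_t(r)\cap H^i_t(r).
\]

\begin{claim}
There is a perfect $q'\subseteq q$ on which every $\eta_t$ is locally constant and every $X_t$ is Borel.
\end{claim}

\begin{proof}
Suppose that $X_t$ is Borel on a perfect set $K\subseteq q$. By Claim \ref{claim:borel}, the sets
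\[
K_\xi:=\{r\in K:X_t(r)\cap w_{r,X_t(r)}(\xi)\text{ is infinite}\},\qquad\xi<\varepsilon,
\]
are Borel. Put $K_\varepsilon:=K$, and take the least $\xi\le\varepsilon$ with $K_\xi$ uncountable. The earlier sets contain fewer than $\cc$ points in all, so $\eta_t$ is constantly $\xi$ on a perfect subset of $K_\xi$. On that subset $X_{t\cat0}$ and $X_{t\cat1}$ are Borel.

Using this repeatedly, build a Cantor scheme of perfect sets $q_s\subseteq q$, with vanishing diameters, such that $\eta_t$ is constant on $q_s$ whenever $|t|<|s|$. Its fusion is the required $q'$.
\end{proof}

We next find a perfect $q''\subseteq q'$ and a Borel choice of infinite sets $Y(r)\subseteq X_\emptyset(r)$, for $r\in q''$, such that
\begin{equation}\label{eq:fresh}
v_{r,Y(r)}\ne v(r,j)\quad\text{whenever $j<j_\alpha$ and $(r,j)$ is occupied.}
\end{equation}
If some $\eta_t$ takes the value $\varepsilon$ on $q'$, let $q''$ be the relatively clopen set where it does, and let $Y:=X_t$. Then \eqref{eq:fresh} holds because $v_{r,Y(r)}$ has length $\varepsilon>\delta+j$.

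Otherwise all the maps $H^i_t$ are defined and Borel on $q'$. For $j<j_\alpha$, define a partial function $y_j$ from $q'$ to $2^\omega$ by
\[
y_j(r)=y\iff(r,j)\text{ is occupied and }X(r,j)\subseteq^*H^{y(n)}_{y\res n}(r)\text{ for all }n.
\]
Its graph is Borel, since $q$ meets only countably many sets $P(a_\beta)$ of level $j$ and $X(\cdot,j)$ is continuous on each. As $|j_\alpha|<\nu$, Lemma \ref{lem:omit} gives $y\in2^\omega$ and a perfect $q''\subseteq q'$ on which no $y_j$ takes the value $y$. Let $Y(r)=\{m_0<m_1<\cdots\}$, where $m_n$ is the least element of $X_{y\res n}(r)$ above $m_0,\dots,m_{n-1}$. Then $Y(r)\subseteq^*X_{y\res n}(r)$ for all $n$, so each set $H^{1-y(n)}_{y\res n}(r)$ is an entry of $v_{r,Y(r)}$. If this path were $v(r,j)$, then $X(r,j)$ would converge to it, and we would have $y_j(r)=y$. This proves \eqref{eq:fresh}.

By Lemma \ref{lem:select}, replace $b$ by a subtree such that $P(b)\subseteq q''$ and, for each $r\in P(b)$, the branch converging to $r$ lies in $Y(r)$. For the paths $r$ that remain after Step 4, we put $v(r,j_\alpha):=v_{r,Y(r)}$. Among the values $A(r,j)$, this path depends only on those with $j<j_\alpha$. So it remains a path throughout stage $\delta$, and (C3) holds.

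\medskip\noindent\underline{Step 4: Property (C4).}
We define $a_\alpha:=b\circ h$, starting with $h(\emptyset):=\emptyset$. Given $h(t)$, take distinct $x_0,x_1\in2^\omega$ extending it, and let $b[x_i]$ converge to $r_i\in P$. Let $\xi$ be the first place where $r_0$ and $r_1$ differ. There is $n$ such that $\xi=\xi_n(r)$ for every $r\in P$ extending $r_0\res\xi$. Let $h(t\cat i)$ be an initial segment of $x_i$ so long that $\ran(b_{h(t\cat i)})$ converges to $r_i\res(\xi+1)$. Lengthening it further, we arrange that this range is disjoint from $r_i(\xi)$ and has no element below $f_{j_\alpha}(n)$.

Suppose that $a_\alpha[x]$ converges to $r$ and that $m\in\ran(a_\alpha)\setminus a_\alpha[x]$. There are $t$ and $i$ such that $m\in\ran(b_{h(t\cat i)})$ and $t\cat(1-i)\subseteq x$. With $r_0,r_1,\xi,n$ as chosen for $t$, we have $m\in\omega\setminus r_i(\xi)=r(\xi)$ and $\xi=\xi_n(r)$. Hence $d_r(m)\le n$, and $m\ge f_{j_\alpha}(n)\ge f_{j_\alpha}(d_r(m))$. This is (C4).

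\medskip
The set $\ran(a_\alpha)$ catches $b_\alpha$, since $a_\alpha$ is a subtree of $b_\alpha$. Together with Step 2, this gives (C1).
\end{proof}

We finish stage $\delta$ by putting into $\A$ the sets $\ran(a_\alpha)$ from all charts. Sets from different charts are almost disjoint by Lemma \ref{lem:separate}. They are almost disjoint from the members of $\A_{<\delta}$ by admissibility. Thus the final family $\A\subseteq\D$ is almost disjoint, and every $\delta$-admissible tree is caught by a member of $\A$.

Note that each $v(r,j)$ is still a path when the recursion ends. Indeed, its initial segments longer than $r$ are reserved, so they lie in no chart, and the values of $A$ at them remain $\emptyset$.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:admissible}
Let $a$ be placed at $\delta$, with $\ran(a)\in\D$. If no member of $\A_{<\delta}$ catches $a$, then $a$ has a $\delta$-admissible subtree.
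\end{lemma}

\begin{proof}
Let $\delta\in B_\gamma$. Let $\Sigma$ be the set of proper initial segments of members of $P(a)$, and let $\Sigma_0$ consist of those whose length lies in $B_\gamma$. Since $\Sigma$ has finitely many members of each length, $|\Sigma_0|<\bb$.

The lengths of $r$ and $v(r,j)$ always lie in the same block. So a reserved member of $P(a)$ has the form $v(r,j)\res\delta$ with $r\in\Sigma_0$. There are at most $\bb<\cc$ such paths. Passing to a subtree, and redefining $\Sigma$ and $\Sigma_0$ accordingly, we may assume that $P(a)$ contains no reserved path.

For each $\delta'<\delta$, fix $l$ as in the definition of a placed tree. For $r\in\Sigma$ of length $\delta'$, let $Z_r$ be the union of those sets $\ran(a_t)$, $t\in2^l$, that converge to $r$. These finitely many sets $Z_r$ almost cover $\ran(a)$. Let $A$ be a set added at stage $\delta'$. By Lemma \ref{lem:separate}, $A\cap Z_r$ is finite unless $A=A(r,j)$ for some occupied $(r,j)$. It therefore suffices to find a subtree of $a$ whose range is almost disjoint from $Z_r\cap A(r,j)$ for all occupied $(r,j)$ with $r\in\Sigma$.

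\begin{claim}\label{claim:old}
If $r\in\Sigma\setminus\Sigma_0$ and $(r,j)$ is occupied, then $Z_r\cap A(r,j)$ is finite.
\end{claim}

\begin{proof}
By (I3), the pair $(\lh(r),j)$ is the instruction at some $\xi<\bb\cdot\gamma\le\delta$. The set $Z_r$ is almost covered by the ranges of finitely many cones of $a$, each converging to a path $w\supseteq r$ of length $\xi+1$. For such a path, $w(\xi)$ is $A(r,j)$ or its complement. In the second case $A(r,j)$ would almost contain the range of a cone, and so would catch $a$. Hence $w(\xi)=A(r,j)$, and the claim follows.
\end{proof}

\begin{claim}\label{claim:branches}
There are fewer than $\bb$ occupied pairs $(r,j)$ such that $r\in\Sigma_0$ and $X(r,j)\cap\ran(a)$ is infinite.
\end{claim}

\begin{proof}
Consider such a pair. If $v(r,j)$ had length at least $\delta$, then $X(r,j)$ would converge to the reserved path $v(r,j)\res\delta\notin P(a)$, contrary to Lemma \ref{lem:separate}. So its length is below $\delta$, and the same lemma gives $v(r,j)\in\Sigma_0$. By (C3), the map $(r,j)\mapsto(r,v(r,j))$ sends the pairs in question injectively into $\Sigma_0\times\Sigma_0$.
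\end{proof}

\begin{claim}\label{claim:rest}
There are $k<\bb$ and a subtree $b$ of $a$ such that
\[
\ran(b)\cap Z_r\cap\big(A(r,j)\setminus X(r,j)\big)
\]
is finite for all occupied $(r,j)$ with $r\in\Sigma_0$ and $j\ge k$.
\end{claim}

\begin{proof}
Let $R$ be the set of members of $\Sigma_0$ that lie in a chart. For $r\in R$, choose $F_r\in\omega^\omega$ such that $d_r(m)\ge n$ whenever $m\in Z_r$ and $m\ge F_r(n)$. As $|R|<\bb$, some strictly increasing $F$ with $F(0)=0$ eventually dominates every $F_r$. Let $d(m):=\max\{n:F(n)\le m\}$. Then $d$ tends to infinity, and for each $r\in R$ we have $d(m)\le d_r(m)$ for almost all $m\in Z_r$.

By Lemma \ref{lem:scale}, every branch of $a$ has infinite intersection with one of the sets $V_k:=\{m:m<f_k(d(m))\}$. Since $\bb<\cc$, some $V_k$ catches $a$. Let $b$ be a subtree with $\ran(b)\subseteq V_k$. If $j\ge k$ and $r\in R$, then almost all $m\in\ran(b)\cap Z_r$ satisfy
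\[
m<f_k(d(m))\le f_j(d(m))\le f_j(d_r(m)).
\]
By (C4), no such $m$ lies in $A(r,j)\setminus X(r,j)$.
\end{proof}

By the three claims, $\ran(b)\cap Z_r\cap A(r,j)$ is finite for all occupied $(r,j)$ with $r\in\Sigma$, with two kinds of exceptions. These are the pairs counted in Claim \ref{claim:branches}, and the pairs with $r\in\Sigma_0$ and $j<k$. There are fewer than $\bb$ exceptions, and none of the corresponding sets $A(r,j)$ catches $b$. Lemma \ref{lem:avoid} gives a subtree of $b$ whose range is almost disjoint from these sets too. That subtree is $\delta$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\bb<\cc$, and let $\A$ be the family constructed above. Assume that some tree is caught by no member of $\A$. By Lemma \ref{lem:place}, it has a subtree with range in $\D$ that is placed at some $\delta<\kappa$. By Lemma \ref{lem:admissible}, it then has a $\delta$-admissible subtree. But that subtree is caught by a member of $\A$, a contradiction.

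If $\bb=\cc$, the usual recursion suffices. List the trees in order type $\cc$. Whenever the current tree is caught by no earlier set, use Lemma \ref{lem:avoid} to find a subtree whose range lies in $\D$ and is almost disjoint from all earlier sets, and add this range to $\A$.

In both cases $\A\subseteq\mathcal I\cap\Theta$ is almost disjoint, and every tree is caught by one of its members. Every infinite set is the range of a tree, so $\A$ is maximal. It has size $\cc$ by Lemma \ref{lem:thin}, and it is Sacks-indestructible by Lemma \ref{lem:char}.
\end{proof}

\section{Further remarks and open problems}\label{sec:conclusion}

What remains of Problem \ref{prob:main}(1) is the case in which $\mathfrak a=\cc$, $\bb<\sss$, and \eqref{star} fails. We needed \eqref{star} only to arrange the instructions (I2), and these were used only in Lemma \ref{lem:converge}. The first open instance is the following.

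\begin{prob}
Does $\sss=\aleph_{\omega+1}$ imply that there is a Sacks-indestructible mad family?
\end{prob}

The sets $L(A)$ in the proof of Lemma \ref{lem:thin} are closed and nowhere dense, so a Cohen real destroys the family that we have built. Theorem \ref{thm:main} therefore says nothing about Stepr\=ans's question (see \cite{BGHR}) whether there is a Cohen-indestructible mad family in $\mathsf{ZFC}$. One may ask for an analogue of Corollary \ref{cor:sacks}, with no requirement on the size.

\begin{prob}
Does $\cc<\aleph_\omega$ imply that there is a Cohen-indestructible mad family?
\end{prob}

\end{document}
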